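\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Gauss}{\operatorname{Gauss}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\tg}{\tilde\gamma}

\begin{document}

\title[Cutoff for harmonic crystals with velocity flips]{Cutoff for the
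convergence to the non-equilibrium steady state of harmonic crystals with
velocity flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a pinned network of $N$ harmonic oscillators whose velocities are
reversed at random times, in contact with Langevin thermostats at arbitrary
positive temperatures. We prove that its law reaches the steady state with a
total variation cutoff at time $\log N/(2\lambda)$, with a window of the optimal
order $1/\lambda$, where $\lambda$ is the relaxation rate of the covariance
matrix. The result holds in every dimension and allows disordered masses and
springs. For the homogeneous crystal of side $n$ in dimension $d$, with
thermostats on two opposite faces, the mixing time is
$d\,n^2\log n/(2\pi^2D)+O(n^2)$, where $D$ is the thermal diffusivity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Harmonic crystals with random reversals of the velocities are a standard
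microscopic model of normal heat conduction \cite{BKLL,DVL,KOS,Luk}. When some
of the oscillators are coupled to thermostats at different temperatures, the
system has a non-equilibrium steady state. No closed formula is known for this
measure, and it carries long range correlations of the energy \cite{BKLL}. In
this paper we determine how long it takes for the law of the whole
configuration to reach it.

Let $\mathfrak d(t)$ be the total variation distance to the steady state at time
$t$, maximized over the initial configurations of $N$ oscillators with a given
bound on the energy per particle. Let $\lambda$ be the exponential rate at which
the covariance matrix relaxes. We prove that, for $\lambda t\le\log N$,
\begin{equation}\label{eq:intro}
 \frac{Ne^{-2\lambda t}}{C+Ne^{-2\lambda t}}\le \mathfrak d(t)
 \le C\sqrt N\,e^{-\lambda t}.
\end{equation}
Thus $\mathfrak d(t)$ drops from $1$ to $0$ around the time $\log N/(2\lambda)$,
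within a window of order $1/\lambda$. This is the \emph{cutoff phenomenon}. The
temperatures need not be close to each other, and the coefficients need not be
periodic or ergodic. For the homogeneous crystal on $\{1,\dots,n\}^d$, heated
through two opposite faces, we obtain
\begin{equation*}
 \tmix(\varepsilon)=\frac{d}{2\pi^2D}\,n^2\log n+O(n^2),
\end{equation*}
with $D$ the thermal diffusivity.

The dependence on the size of the speed of convergence of oscillator chains to
their steady state is a question raised by Villani \cite[Section 9.2]{Vil}.
Without noise in the bulk, Becker and Menegaki \cite{BM} found that the spectral
gap of the homogeneous harmonic chain is of order $N^{-3}$, and that it is
exponentially small under disorder. Weakly anharmonic perturbations are treated
by Menegaki \cite{Men} and Lu \cite{Lu}. Cutoff for a chain of fixed length, as
the temperature tends to zero, appears in \cite{BHP}. With velocity flips,
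Lukkarinen \cite{Luk} proved the thermalization of the kinetic temperature
profile of the isolated pinned chain. To our knowledge, the mixing time of the
model with flips and thermostats was not known even up to constants, in any
dimension.

The closest results on cutoff concern the symmetric exclusion process with
reservoirs. Salez \cite{Sal} characterized cutoff on all networks when the
reservoirs have equal densities, and Tran \cite{Tran} proved it on the segment
with unequal densities. For unequal densities on general graphs, Schulman and
Sinclair \cite{SS} determined the mixing time up to logarithmic factors and left
cutoff open. Those proofs use a graphical construction in which a particle that
meets a reservoir is resampled. No such construction is available here, since
the bulk noise only changes signs and all the transport is Hamiltonian.

Our proof uses the closed equations satisfied by the moments, together with a
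splitting of the configuration into its mean, or \emph{mechanical}, part and its
fluctuating, or \emph{thermal}, part. This splitting is the one used by
Komorowski, Olla and Simon \cite{KOS} to derive the hydrodynamic equations of
the unpinned chain. A Taylor expansion along the mechanical trajectory shows
that the initial configuration affects the law at time $t$ only through
derivatives of order at least two of the transition semigroup. We bound the
Hessian of the semigroup by $Ce^{-\lambda t}$ in Hilbert--Schmidt norm. A bound
that holds conditionally on the flips loses a factor $\sqrt{\log N}$. We remove
this factor by showing that the final configuration contains little information
about the early flips. The analytic input is a Nash inequality for the sixth
moments.

Pinning is used at several places. The unpinned chain, in which the mechanical
part relaxes on the diffusive scale, is not covered. We also do not identify the
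limit of $\mathfrak d(t)$ inside the window.

\section{Microscopic dynamics}

\subsection{Network of oscillators}

Let $\Lambda$ be a finite connected graph with $N$ vertices, and write $x\sim y$
for adjacency. The thermostats act on a non-empty set $\mc B\subset\Lambda$. A
configuration is $z=(q,p)\in\R^\Lambda\times\R^\Lambda$, and its energy is
\[
 \mc H(z)=\tfrac12\,p\cdot p+\tfrac12\,q\cdot\Phi q,
\]
with $\Phi$ a symmetric positive definite matrix. Unequal masses $m_x$ are
included, through the change of variables
$(q_x,p_x)\mapsto(m_x^{1/2}q_x,m_x^{-1/2}p_x)$. The process $Z_t=(q(t),p(t))$
solves
\begin{equation}\label{eq:sde}
\left\{\begin{aligned}
 \dd q_x&=p_x\dd t,\\
 \dd p_x&=-(\Phi q)_x\dd t-2p_x(t^-)\dd\mc N_x
  +1_{\mc B}(x)\big(-\tg p_x\dd t+\sqrt{2\tg T_x}\dd w_x\big).
\end{aligned}\right.
\end{equation}
The $\mc N_x$ are Poisson processes of rate $\gamma$, the $w_x$ are standard
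Brownian motions, and all of them are independent. We call
$\mc N=(\mc N_x)_{x\in\Lambda}$ the \emph{flips}. The transition semigroup is
denoted by $P_t$.

\subsection{Propagator and invariant measure}

We equip the phase space with the scalar product for which $|z|^2=2\mc H(z)$.
Transposes, gradients and covariances always refer to it. Let $e_x$ be the
configuration with $p_x=1$ and all other coordinates zero, and let $\Pi_x$ be
the orthogonal projection on $e_x$. Define
\[
 A(q,p)=(p,-\Phi q),\qquad \Gamma=\tg\sum_{x\in\mc B}\Pi_x,\qquad
 R_x=I-2\Pi_x,\qquad R=\prod_{x\in\Lambda} R_x .
\]
The operator $A$ is antisymmetric, and $RAR=-A$. Let $U_{t,s}$ be the random
propagator that follows $\dot z=(A-\Gamma)z$ on $(s,t]$ and applies $R_x$ at each
jump of $\mc N_x$. It is a contraction. We write $U_t=U_{t,0}$. If $Z_0=z$, then
\[
 Z_t=U_tz+W_t,
\]
where $W_t$ is the solution started at $0$. Given the flips, $W_t$ is a centered
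Gaussian vector with covariance $\Sigma_{t,0}$, where
\[
 \Sigma_{t,s}=2\tg\sum_{x\in\mc B}T_x\int_s^tU_{t,r}\Pi_xU_{t,r}^T\dd r .
\]
Suppose that $\kappa^{-1}\le T_x\le\kappa$. Since
$I-U_{t,s}U_{t,s}^T=2\int_s^tU_{t,r}\Gamma U_{t,r}^T\dd r$, we have
\begin{equation}\label{eq:cov}
 \kappa^{-1}\big(I-U_{t,s}U_{t,s}^T\big)\le\Sigma_{t,s}\le\kappa I .
\end{equation}

The difference between the second moment matrices of two solutions evolves by
the semigroup
\begin{equation}\label{eq:S2}
 S_tG=\E\big[U_tGU_t^T\big],
\end{equation}
which acts on symmetric operators $G$. We define $-\lambda$ as the largest real
part of an eigenvalue of its generator. This number does not depend on the
temperatures, and we shall see that $\lambda>0$. Hence $U_tz\to0$ in $L^2$, and
there is a unique invariant probability measure $\pi$. It is the limit law of
$W_t$, that is, the mixture of the centered Gaussian measures with covariances
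$\Sigma_{0,-\infty}$. These covariances lie between $\kappa^{-1}I$ and
$\kappa I$.

\subsection{Mixing time}

Fix $\bar e\ge0$, and let
\[
 \mathfrak d(t)=\sup_{\mc H(z)\le\bar eN}\|P_t(z,\cdot)-\pi\|_{\mathrm{TV}},
 \qquad
 \tmix(\varepsilon)=\inf\{t\ge0:\mathfrak d(t)\le\varepsilon\}.
\]
The function $\mathfrak d$ is non-increasing. The whole initial energy is
allowed to sit on one site or in one mode.

\section{Main results}

\subsection{Notations}

For tensors and operators, $\|\cdot\|$ and $\la\cdot,\cdot\ra$ are the
Hilbert--Schmidt norm and scalar product, and $\|\cdot\|_{\op}$ is the operator
norm. We write $\partial_x=\partial/\partial p_x$. The Gaussian law with mean
$a$ and covariance $\Sigma$ is $\Gauss(a,\Sigma)$, and $\Ent(\cdot|\cdot)$ is
the relative entropy.

For $\varphi:\Lambda\to\R$, let
\[
 \mc D(\varphi)=\sum_{\{x,y\}:\,x\sim y}\big(\varphi(x)-\varphi(y)\big)^2
 +\sum_{x\in\mc B}\varphi(x)^2 .
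\]
This is the Dirichlet form of the simple random walk on $\Lambda$, killed at
rate one on $\mc B$. Let $\mu\in(0,1]$ be its lowest eigenvalue. Let $h(t)$ be
the largest transition probability of this walk at time $t$.

\subsection{Assumptions on the network}

Fix a number $\kappa\ge1$.

\begin{assumption}\label{ass1}
The degrees of $\Lambda$ are at most $\kappa$. The numbers $\gamma$, $\tg$ and
$T_x$, and the spectrum of $\Phi$, lie in $[\kappa^{-1},\kappa]$. For $x\neq y$,
we have $|\Phi_{xy}|\ge\kappa^{-1}$ if $x\sim y$, and $\Phi_{xy}=0$ otherwise.
\end{assumption}

\begin{assumption}\label{ass2}
For $0<t\le1/\mu$, we have $h(t)\le\kappa N^{-1}(\mu t)^{-\kappa}$.
\end{assumption}

The second assumption involves only the graph and the set $\mc B$. It says that
the walk spreads over the network on the time scale on which it is killed.

\begin{remark}
Assumption \ref{ass2} holds, with $\kappa=\kappa(d)$, for
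$\Lambda=\{1,\dots,n\}^d$ and any non-empty subset $\mc B$ of its boundary.
Indeed, $h(t)\le C(t^{-d/2}+n^{-d})$ and $\mu\le Cn^{-2}$. If $\mc B$ contains a
face, then $\mu$ is of order $n^{-2}$. The assumption also holds for bounded
degree expanders with $|\mc B|\le N^{1-a}$ and $a>0$ fixed, since there
$h(t)\le N^{-1}+e^{-ct}$ and $\mu\le N^{-a}$.
\end{remark}

From now on both assumptions are in force, and $N$ is larger than a constant
depending on $\kappa$. The constants $c,C>0$, and those implicit in $\lesssim$
and $\asymp$, depend only on $\kappa$ and $\bar e$. Since $h(1)\ge e^{-\kappa-1}$,
Assumption \ref{ass2} gives
\begin{equation}\label{eq:musmall}
 \mu\lesssim N^{-1/\kappa}.
\end{equation}

\subsection{Formulation of the cutoff}

\begin{theorem}[Cutoff]\label{thm1}
We have $\lambda\asymp\mu$. For $0\le\lambda t\le\log N$, with
$\vartheta=\sqrt N\,e^{-\lambda t}$,
\begin{equation}\label{eq:main}
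 \frac{\vartheta^2}{C+\vartheta^2}\le\mathfrak d(t)\le C\vartheta .
\end{equation}
In particular, for each $\varepsilon\in(0,1)$ there is a constant
$C_\varepsilon$ such that, for $N$ large,
\[
 \Big|\tmix(\varepsilon)-\frac{\log N}{2\lambda}\Big|\le\frac{C_\varepsilon}{\lambda}.
\]
\end{theorem}

\begin{remark}
The order of the window is optimal. By \eqref{eq:main}, if $\varepsilon$ is a
small enough constant and $N$ is large, then
$\tmix(\varepsilon)-\tmix(1/2)\ge1/\lambda$. The lower bound in \eqref{eq:main}
is proved for the initial configuration $z=0$.
\end{remark}

\begin{theorem}[Homogeneous crystal]\label{thm2}
Let $\Lambda=\{1,\dots,n\}^d$ and $\mc B=\{x:x_1\in\{1,n\}\}$. Let
$\Phi=\omega_0^2-\Delta$, where $\omega_0>0$ and $\Delta$ is the lattice
Laplacian with $q=0$ outside $\Lambda$. Set
\[
 D=\frac1{2\gamma}\int_{[0,2\pi]^d}
 \frac{\sin^2k_1}{\omega_0^2+4\sum_{i=1}^d\sin^2(k_i/2)}\,\frac{\dd k}{(2\pi)^d}.
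\]
Then $\lambda=\pi^2Dn^{-2}\big(1+O(n^{-1/2})\big)$. Consequently, for every
$\varepsilon\in(0,1)$ and all temperatures $T_x\in[\kappa^{-1},\kappa]$,
\[
 \tmix(\varepsilon)=\frac{d}{2\pi^2D}\,n^2\log n+O(n^2).
\]
\end{theorem}

For $d=1$ we have $D^{-1}=2\gamma\big(2+\omega_0^2+\omega_0\sqrt{\omega_0^2+4}\big)$.
This is the conductivity found in \cite{BLL,BKLL}.

Theorem \ref{thm1} is proved in Sections \ref{sec:mom}--\ref{sec:proof}, up to
two propositions whose proofs are in Section \ref{sec:tech}. Theorem \ref{thm2}
is proved in Section \ref{sec:hom}.

\section{Time-dependent moments}\label{sec:mom}

\subsection{Evolution of the moments}

Let $\ell=2k$ with $k\in\{1,3\}$. On symmetric tensors of order $\ell$ we
consider the semigroup $S_t=\E\,U_t^{\otimes\ell}$. For $k=1$ this is
\eqref{eq:S2}. Put $\mb R_x=R_x^{\otimes\ell}$ and $\mb R=R^{\otimes\ell}$. Let
$\mb A$ and $\boldsymbol\Gamma$ be the sums of the actions of $A$ and $\Gamma$ on
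the $\ell$ factors. The generator of $S_t$ is
\[
 L=\mb A-K,\qquad K=\boldsymbol\Gamma+\gamma\sum_x(I-\mb R_x).
\]
Complete $(e_x)$ to an orthonormal basis of the phase space. The involutions
$\mb R_x$ are diagonal in the corresponding tensor basis, and each basis tensor
is odd under at most $\ell$ of them. Therefore $0\le K\le CI$ and
$I-\mb R\le\sum_x(I-\mb R_x)$. With $\mc E(m)=\la m,Km\ra$, we get
\begin{equation}\label{eq:diss}
 \frac{\mathrm d}{\mathrm dt}\|S_tm\|^2=-2\mc E(S_tm),\qquad
 \gamma\|(I-\mb R)m\|^2\le\gamma\sum_x\|(I-\mb R_x)m\|^2\le2\mc E(m).
\end{equation}
Since $RAR=-A$, reversing time shows that $U_t^T$ has the law of $RU_tR$. In
particular $S_t^T=\mb RS_t\mb R$, and the estimates below hold equally for
$S_t^T$.

For a symmetric operator $G$, let $\delta_xG=R_xGR_x-G$. This operator has rank
at most two, and \eqref{eq:diss} gives
\begin{equation}\label{eq:qv}
 \gamma\int_0^\infty\sum_x\|\delta_xS_rG\|^2\dd r\le\|G\|^2 .
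\end{equation}

\subsection{Relaxation and delocalization}

The next two propositions are proved in Section \ref{sec:tech}.

\begin{proposition}\label{prop:gap}
We have $\lambda\asymp\mu$. Moreover $\|S_tG\|\le2e^{-\lambda t}\|G\|$ for all
symmetric operators $G$ and all $t\ge0$.
\end{proposition}

\begin{proposition}\label{prop:deloc}
There is a time $t_0$, with $1\le\lambda t_0\le C$, such that for all
$t\ge t_0$ and all vectors $v,z$,
\[
 \|\la v,U_tz\ra\|_{L^6}\lesssim N^{-1/2}|v|\,|z| .
\]
\end{proposition}

Diagonalizing $G$ in Proposition \ref{prop:deloc}, we find
$\|S_{t_0}G\|_{\op}\lesssim N^{-1}\tr|G|\lesssim N^{-1/2}\|G\|$. Since
$S_tI\le I$, it follows that
\begin{equation}\label{eq:op}
 \|S_tG\|_{\op}\lesssim N^{-1/2}e^{-\lambda t}\|G\|\quad(t\ge t_0),\qquad
 \|S_tI\|_{\op}\lesssim e^{-\lambda t}\quad(t\ge0).
\end{equation}
In particular $\E|U_tz|^2\lesssim e^{-\lambda t}|z|^2$.

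The semigroup $S_t$ preserves the cone of positive semi-definite operators. By
the Perron--Frobenius theorem for cones, there is $\Xi\ge0$ with $\|\Xi\|=1$ and
$L\Xi=-\lambda\Xi$. By \eqref{eq:op}, $\|\Xi\|_{\op}\lesssim N^{-1/2}$. Hence
$\tr\Xi\ge1/\|\Xi\|_{\op}$ and $I\ge c\sqrt N\,\Xi$, so that
\begin{equation}\label{eq:trace}
 \tr\Xi\gtrsim\sqrt N,\qquad \tr S_tI\asymp Ne^{-\lambda t}.
\end{equation}

\subsection{The mechanical part}

The mean of $Z_t$ evolves by $e^{t\bar A}$, where
$\bar A=A-\Gamma-2\gamma\sum_x\Pi_x$. Along this flow, Assumption \ref{ass1}
gives
\[
 \frac{\mathrm d}{\mathrm dt}|z|^2\le-4\gamma\,p\cdot p,\qquad
 \frac{\mathrm d}{\mathrm dt}\,q\cdot p\le C\,p\cdot p-\tfrac12\,q\cdot\Phi q .
\]
For a small constant $c$, the function $|z|^2+c\,q\cdot p$ is therefore
equivalent to $|z|^2$ and decays exponentially. Thus
\begin{equation}\label{eq:mech}
 \|e^{t\bar A}\|_{\op}\lesssim e^{-ct}.
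\end{equation}

\subsection{The fluctuating part}

Fix $t$ and a symmetric operator $G$. For $0\le s\le t$, let
\[
 M_s=U_{t,s}(S_sG)U_{t,s}^T
 =\E\big[U_tGU_t^T\,\big|\,\text{flips in }(s,t]\big].
\]
This is a martingale in reversed time. Set $J=\lfloor t/t_0\rfloor$, $s_j=jt_0$
for $0\le j\le J$, and $s_{J+1}=t$. Then
\begin{equation}\label{eq:dec}
 U_tGU_t^T=S_tG+\sum_{j=0}^JX_j,\qquad X_j=M_{s_j}-M_{s_{j+1}} .
\end{equation}
Finally, let $\chi(t)=\sup_{|v|=1}\E|U_tv|^4$.

\begin{lemma}\label{lem:fluct}
Suppose that $\lambda t\le\log N$.
\begin{enumerate}
\item If $s\le s'\le t-t_0$ and $|v|=|v'|=1$, then
$\E\la v,(M_s-M_{s'})v'\ra^2\lesssim N^{-2}e^{-2\lambda s}\|G\|^2$.
\item $\chi(t)\lesssim e^{-2\lambda t}$.
\item $\E\|X_j\|^2\lesssim e^{-2\lambda t}\|G\|^2$ for $0\le j\le J$.
\item $\E\tr(U_t^TU_t)^2\lesssim(1+\lambda t)Ne^{-2\lambda t}$ and
$\E\tr(U_t^TU_t)^3\lesssim Ne^{-2\lambda t}$.
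\end{enumerate}
\end{lemma}

\begin{proof}
A flip at site $x$ and time $r$ makes the martingale jump by
$U_{t,r}(\delta_xS_rG)U_{t,r}^T$. Hence, for any linear map $\mc T$ with values
in a Euclidean space,
\begin{equation}\label{eq:ito}
 \E\big|\mc T(M_s-M_{s'})\big|^2=\gamma\int_s^{s'}\sum_x
 \E\big|\mc T\big(U_{t,r}(\delta_xS_rG)U_{t,r}^T\big)\big|^2\dd r .
\end{equation}
Diagonalize $\delta_xS_rG$, which has rank at most two. For
$\mc T(M)=\la v,Mv'\ra$, Proposition \ref{prop:deloc} bounds the expectation on
the right by $CN^{-2}\|\delta_xS_rG\|^2$. Then \eqref{eq:qv} and Proposition
\ref{prop:gap} give (1).

For (2) we may assume $t\ge t_0$. Take $G=I$, so that
$|U_t^Tv|^2=\la v,M_0v\ra$. By \eqref{eq:op},
$\|M_{t-t_0}\|_{\op}\lesssim e^{-\lambda t}$. Since $\|I\|^2=2N$, part (1) and
time reversal yield $\chi(t)\lesssim e^{-2\lambda t}+N^{-1}$. This proves (2)
for $\lambda t\le\frac12\log N$. The remaining range follows from
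$\chi(t)\le\chi(t/2)^2$.

With $\mc T$ the identity, \eqref{eq:ito} and \eqref{eq:qv} give
$\E\|X_j\|^2\le2\chi(t-s_{j+1})\|S_{s_j}G\|^2$. This proves (3).

For (4), take $G=I$. The first bound follows from (3) and the orthogonality of
the terms in \eqref{eq:dec}. For the second, note that $M_{s_{j+1}}$ and $X_j$
have operator norm at most $Ce^{-\lambda s_j}$, by \eqref{eq:op}. Therefore
\[
 \E\tr M_{s_j}^3-\E\tr M_{s_{j+1}}^3
 =\E\tr\big(3M_{s_{j+1}}X_j^2+X_j^3\big)
 \lesssim e^{-\lambda s_j}Ne^{-2\lambda t}.
\]
Sum over $j$ and use $\tr(S_tI)^3\lesssim Ne^{-3\lambda t}$.
\end{proof}

\section{Strategy of the proof and smoothing estimates}\label{sec:smooth}

We shall compare the solution started from a configuration with the solution
started from $0$, by expanding along the mechanical trajectory. The first order
term cancels, and the next three are controlled by the following proposition.

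\begin{proposition}\label{prop:der}
Let $\lambda t\le\log N$, and let $g$ be measurable with $|g|\le1$. Let $\mc A$
be an event that depends only on the flips and is contained in
$\{\|U_t\|_{\op}^2\le1/2\}$. Define $u(z)=\E[g(U_tz+W_t)1_{\mc A}]$. Then $u$ is
smooth, $|\nabla u|\lesssim1$, and for all $z$ and all $b\in\R^\Lambda$,
\begin{align}
 \|\nabla^2u(z)\|&\lesssim e^{-\lambda t}\big(1+|z|^2/N\big)^{1/4},\label{eq:d2}\\
 \Big|\sum_xb_x\,\partial_x^3u(z)\Big|&\lesssim\Big(\sum_x\rho_xb_x^2\Big)^{1/2},\label{eq:d3}\\
 |\partial_x^4u(z)|&\lesssim e^{-2\lambda t}.\label{eq:d4}
\end{align}
The numbers $\rho_x\ge0$ depend only on $t$, and
$\sum_x\rho_x\lesssim Ne^{-2\lambda t}$.
\end{proposition}

\subsection{Gaussian smoothing and the higher derivatives}

Let $\sigma^2=1/(4\kappa)$. By \eqref{eq:cov}, $\Sigma_{t,0}\ge2\sigma^2I$ on
$\mc A$. On this event, let $Y$ have conditional law
$\Gauss(U_tz,\Sigma_{t,0}-\sigma^2I)$ given the flips. On $\mc A^c$, let $Y$ be
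a cemetery point $\dagger$. Let $g_\sigma$ be the convolution of $g$ with
$\Gauss(0,\sigma^2I)$. Bessel's inequality for Hermite polynomials gives the
dimension-free bound $\|\nabla^ig_\sigma\|\le\sqrt{i!}\,\sigma^{-i}$. Moreover,
for any tensor $m$ of order $i$,
\begin{equation}\label{eq:rep}
 \la\nabla^iu(z),m\ra
 =\E\big[1_{\mc A}\la\nabla^ig_\sigma(Y),U_t^{\otimes i}m\ra\big].
\end{equation}
This gives the gradient bound. With Lemma \ref{lem:fluct}(2) it also gives
\eqref{eq:d4}.

Put $B=U_t^TU_t$. By the symmetry of $B$ and Jensen's inequality for its
spectral measure,
\[
 \Big\|\sum_xb_x(U_te_x)^{\otimes3}\Big\|^2
 =\sum_{x,y}b_xb_y\la e_x,Be_y\ra^3
 \le\sum_xb_x^2|Be_x|^3\le\sum_xb_x^2\la e_x,B^3e_x\ra .
\]
Hence \eqref{eq:d3} holds with $\rho_x=\E\la e_x,B^3e_x\ra$, by Lemma
\ref{lem:fluct}(4).

\subsection{The Hessian}

We now prove \eqref{eq:d2}. Let $G$ be symmetric with $\|G\|=1$, and let
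$H=1_{\mc A}\nabla^2g_\sigma(Y)$. This is a function of $Y$, and
$\|H\|\lesssim1$. By \eqref{eq:rep} and \eqref{eq:dec},
\begin{equation}\label{eq:hess}
 \la\nabla^2u(z),G\ra=\E\la H,S_tG\ra+\sum_{j=0}^J\E\la H,X_j\ra .
\end{equation}
Each term is $O(e^{-\lambda t})$, by Proposition \ref{prop:gap} and Lemma
\ref{lem:fluct}(3). We use this for the first term and for
$j\in\{0,J-1,J\}$. For the other terms we need a summable bound.

Fix $1\le j\le J-2$. Write $s=s_j$, $s'=s_{j+1}$, $s''=s_{j+2}$ and
$\tau=t-s''$. Then
\[
 X_j=V\Theta V^T,\qquad V=U_{t,s'},\qquad
 \Theta=U_{s',s}(S_sG)U_{s',s}^T-S_{s'}G .
\]
By \eqref{eq:op}, $\|S_sG\|_{\op}\le a:=CN^{-1/2}e^{-\lambda s}$, and so
$\|\Theta\|_{\op}\le2a$. Let $\mc F$ be generated by the flips in $(s',t]$. It
is independent of $\Theta$. Let $\mc G$ be generated by $\mc F$ and $Y$, and put
$\bar\Theta=\E[\Theta|\mc G]$. Since $H$ and $V$ are $\mc G$-measurable,
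\begin{equation}\label{eq:cond}
 |\E\la H,X_j\ra|\lesssim\E\|V\bar\Theta V^T\| .
\end{equation}

\smallskip
\noindent\emph{Step 1: exponential moments of $\Theta$.}
We claim that for every symmetric $Q$ with $\|Q\|_{\op}\le1/a$,
\begin{equation}\label{eq:exp}
 \log\E\,e^{\la Q,\Theta\ra}\le C_0a^2\|Q\|^2 .
\end{equation}
For $s\le r\le s'$, let $Q_r=S_{s'-r}^TQ$ and $G_r=U_{r,s}(S_sG)U_{r,s}^T$. Then
$\|Q_r\|_{\op}\le1/a$ and $\|G_r\|_{\op}\le a$. The process $\la Q_r,G_r\ra$ is a
martingale in forward time, and its total increment is $\la Q,\Theta\ra$. A flip
at $x$ makes it jump by $\xi_x(r)=\la\delta_xQ_r,G_{r^-}\ra$. Since
$\delta_xQ_r$ has rank at most two,
\[
 |\xi_x(r)|\le\min\big\{4,\ \sqrt2\,a\|\delta_xQ_r\|\big\}.
\]
By \eqref{eq:qv}, the compensator
$\gamma\int_s^{s'}\sum_x(e^{\xi_x}-1-\xi_x)\dd r$ of the exponential martingale
is at most $C_0a^2\|Q\|^2$ almost surely. This proves \eqref{eq:exp}.

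\smallskip
\noindent\emph{Step 2: the information carried by $Y$.}
Let $\mc I$ be the mutual information between the flips and $Y$, conditionally
on $\mc F$. For any $\mc F$-measurable random probability measure $\nu$,
\[
 \mc I\le\E\Ent\big(\mathrm{law}(Y|\mc N)\,\big|\,\nu\big).
\]
We choose
\[
 \nu=\tfrac12\delta_\dagger+\tfrac12\Gauss(0,\Sigma_*),\qquad
 \Sigma_*=\Sigma_{t,s'}+\kappa^{-1}VV^T-\sigma^2I .
\]
By \eqref{eq:cov}, the spectrum of $\Sigma_*$ lies in $[\sigma^2,2\kappa]$. On
$\mc A$ the same is true of $\Sigma_{t,0}-\sigma^2I$. The difference of these two
covariances is $V(\Sigma_{s',0}-\kappa^{-1}I)V^T$, whose norm is at most $C\|V\|$.
The formula for the relative entropy of two Gaussian measures now gives
\begin{equation}\label{eq:info}
 \mc I\lesssim1+\E|U_tz|^2+\E\|V\|^2\lesssim(N+|z|^2)e^{-\lambda\tau}.
\end{equation}
Here we used \eqref{eq:op}, and $1\le Ne^{-\lambda\tau}$.

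We convert this into a bound on $\bar\Theta$ by the entropy inequality, as in
\cite{XR}. Apply it to the conditional laws of the flips given $\mc G$ and given
$\mc F$. As test function take $\la Q,\Theta\ra$, with $Q$ frozen at the value
$\eta\bar\Theta/a^2$, where $\eta=\min\{1/2,1/(2C_0)\}$. This $Q$ is admissible
in \eqref{eq:exp}. After taking expectations we get
$(\eta-C_0\eta^2)a^{-2}\,\E\|\bar\Theta\|^2\le\mc I$. Hence
\begin{equation}\label{eq:theta}
 \E\|\bar\Theta\|\lesssim e^{-\lambda s}e^{-\lambda\tau/2}\big(1+|z|^2/N\big)^{1/2}.
\end{equation}

\smallskip
\noindent\emph{Step 3: propagation to time $t$.}
Write $V=V_2V_1$, with $V_1=U_{s'',s'}$ and $V_2=U_{t,s''}$. Put
\[
 \Theta'=V_1\Theta V_1^T,\qquad
 \bar\Theta'=V_1\bar\Theta V_1^T=\E[\Theta'|\mc G],\qquad B_2=V_2^TV_2 .
\]
Lemma \ref{lem:fluct}(1), with terminal time $s''$, shows that
$\E\la v,\Theta'v'\ra^2\lesssim N^{-2}e^{-2\lambda s}$ for unit vectors $v,v'$.
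The operator $B_2$ is independent of $\Theta'$. Expanding in an eigenbasis of
$B_2$, we find
\[
 \E\big[\|B_2\Theta'B_2\|^2\,\big|\,B_2\big]
 \lesssim N^{-2}e^{-2\lambda s}(\tr B_2^2)^2 .
\]
Since $B_2$ is $\mc G$-measurable, Jensen's inequality and Lemma
\ref{lem:fluct}(4) give
\begin{equation}\label{eq:BTB}
 \E\|B_2\bar\Theta'B_2\|\le\E\|B_2\Theta'B_2\|
 \lesssim e^{-\lambda s}(1+\lambda\tau)e^{-2\lambda\tau}.
\end{equation}
Finally,
\[
 \|V\bar\Theta V^T\|^2=\la\bar\Theta',B_2\bar\Theta'B_2\ra
 \le\|\bar\Theta\|\,\|B_2\bar\Theta'B_2\| .
\]
Combine this with \eqref{eq:cond}, \eqref{eq:theta}, \eqref{eq:BTB} and the
Cauchy--Schwarz inequality. Since $s+\tau=t-2t_0$, the result is
\[
 |\E\la H,X_j\ra|\lesssim e^{-\lambda t}(1+\lambda\tau)^{1/2}e^{-\lambda\tau/4}
 \big(1+|z|^2/N\big)^{1/4}.
\]
The values of $\lambda\tau$ are spaced by $\lambda t_0\ge1$, so these bounds are
summable in $j$. This proves \eqref{eq:d2}, and with it Proposition
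\ref{prop:der}. \qed

\section{Proof of the cutoff}\label{sec:proof}

\subsection{Upper bound}

If $t\le2t_0$, then $\vartheta\gtrsim1$ and there is nothing to prove. Otherwise
put $\tau=t-2t_0$. Fix $g$ with $|g|\le1$, and let
\[
 u(z)=\E\big[g(U_\tau z+W_\tau)1_{\{\|U_\tau\|^2_{\op}\le1/2\}}\big].
\]
By Markov's inequality and Lemma \ref{lem:fluct}(4),
\begin{equation}\label{eq:bad}
 |P_\tau g-u|\le8\,\E\tr(U_\tau^TU_\tau)^3\lesssim\vartheta^2 .
\end{equation}

Let $\zeta$ be a random configuration such that
\begin{equation}\label{eq:zeta}
 \|\la v,\zeta\ra\|_{L^6}\lesssim|v|\qquad\text{for all }v .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
 \big|\E\,P_{t_0}u(\zeta)-P_{t_0}u(0)\big|\lesssim\vartheta+\vartheta^2 .
\end{equation}
The measure $\pi$ satisfies \eqref{eq:zeta}. So does $P_{t_0}(z,\cdot)$ when
$\mc H(z)\le\bar eN$, by Proposition \ref{prop:deloc} and \eqref{eq:cov}.
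Applying \eqref{eq:claim} to these two laws, and using \eqref{eq:bad}, we obtain
$|P_tg(z)-\pi(g)|\lesssim\vartheta+\vartheta^2$. Since $\mathfrak d\le1$, this is
the upper bound in \eqref{eq:main}.

It remains to prove \eqref{eq:claim}. For $0\le s\le t_0$, let
$u_s=P_{t_0-s}u$. This function has the form considered in Proposition
\ref{prop:der}, with time $t'=\tau+t_0-s$ and with the event
$\{\|U_{t',t'-\tau}\|_{\op}^2\le1/2\}$. Note that
$e^{-\lambda t'}\asymp e^{-\lambda t}$.

Take $W$ independent of $\zeta$. We add to it the mechanical trajectory issued
from $\zeta$, and set
\[
 y_s=W_s+e^{s\bar A}\zeta,\qquad \Psi(s)=\E\,u_s(y_s).
\]
Then $\Psi(0)=\E\,P_{t_0}u(\zeta)$. By \eqref{eq:mech} and the gradient bound,
\[
 |\Psi(t_0)-P_{t_0}u(0)|\lesssim\sqrt N\,e^{-ct_0}\lesssim N^{-1/2}\le\vartheta,
\]
because $t_0\gtrsim N^{1/\kappa}$ by \eqref{eq:musmall}.

Let $p_x$ and $\bar p_x$ be the momenta of $W_s$ and of $e^{s\bar A}\zeta$. By
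\eqref{eq:cov}, \eqref{eq:mech} and \eqref{eq:zeta},
\begin{equation}\label{eq:moments}
 \|p_x\|_{L^6}\lesssim1,\qquad\|\bar p_x\|_{L^6}\lesssim e^{-cs},\qquad
 \E|y_s|^2\lesssim N .
\end{equation}
We differentiate $\Psi$ by It\^o's formula and the backward Kolmogorov equation.
The Hamiltonian terms and the thermostat terms cancel, and we are left with
\begin{align*}
 \Psi'(s)&=\gamma\sum_x\E\Big[u_s(y_s-2p_xe_x)
   -u_s\big(y_s-2(p_x+\bar p_x)e_x\big)-2\bar p_x\,\partial_xu_s(y_s)\Big]\\
 &=2\gamma\int_0^1\sum_x\E\Big[\bar p_x
   \big(\partial_xu_s(y_s+\eta_xe_x)-\partial_xu_s(y_s)\big)\Big]\dd r,
\end{align*}
where $\eta_x=-2(p_x+r\bar p_x)$. By Taylor's formula and \eqref{eq:d4},
\[
 \partial_xu_s(y_s+\eta_xe_x)-\partial_xu_s(y_s)
 =\eta_x\partial_x^2u_s(y_s)+\tfrac12\eta_x^2\partial_x^3u_s(y_s)
 +O\big(|\eta_x|^3e^{-2\lambda t}\big).
\]
Using \eqref{eq:d2}, \eqref{eq:d3} and \eqref{eq:moments}, we bound the three
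contributions to $\Psi'(s)$ by constant multiples of
\begin{gather*}
 \Big(\sum_x\E\,\bar p_x^2\eta_x^2\Big)^{1/2}
 \Big(\E\|\nabla^2u_s(y_s)\|^2\Big)^{1/2}\lesssim e^{-cs}\vartheta,\\
 \Big(\sum_x\rho_x\,\E\,\bar p_x^2\eta_x^4\Big)^{1/2}\lesssim e^{-cs}\vartheta,
 \qquad
 e^{-2\lambda t}\sum_x\E|\bar p_x||\eta_x|^3\lesssim e^{-cs}\vartheta^2 .
\end{gather*}
Integration over $s$ proves \eqref{eq:claim}.

\subsection{Lower bound}

We start from $z=0$ and observe the total energy. Running the stationary process
with the same noise as $W$, and using \eqref{eq:trace}, we get
\begin{equation}\label{eq:meangap}
 \mathfrak m:=\int|z|^2\dd\pi-\E|W_t|^2=\int\E|U_tz|^2\dd\pi
 \ge\kappa^{-1}\tr S_tI\gtrsim\sqrt N\,\vartheta .
\end{equation}
To estimate the variance, let $G_s=S_{t-s}^TI$. Up to a deterministic function
of $s$, the conditional expectation of $|W_t|^2$ given the past at time $s$ is
$\la W_s,G_sW_s\ra$. Therefore
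\[
 \operatorname{Var}|W_t|^2=\int_0^t\E\Big[\gamma\sum_x\la W_s,(\delta_xG_s)W_s\ra^2
 +8\tg\sum_{x\in\mc B}T_x\la G_se_x,W_s\ra^2\Big]\dd s .
\]
We have $\|\la v,W_s\ra\|_{L^4}\lesssim|v|$, the operator $\delta_xG_s$ has rank
at most two, and
$\la G_s,\boldsymbol\Gamma G_s\ra=2\tg\sum_{x\in\mc B}|G_se_x|^2$. So the
integrand is at most $C\mc E(G_s)$, and \eqref{eq:diss} gives
$\operatorname{Var}|W_t|^2\lesssim\|I\|^2=2N$. This holds for every $t$. Letting
$t\to\infty$, we obtain the same bound under $\pi$.

Let $f$ be $|z|^2$ minus the average of its means under $P_t(0,\cdot)$ and $\pi$.
By the Cauchy--Schwarz inequality,
\[
 \mathfrak m^2\le2\|P_t(0,\cdot)-\pi\|_{\mathrm{TV}}\big(P_tf^2(0)+\pi(f^2)\big)
 \le\mathfrak d(t)\,(CN+\mathfrak m^2).
\]
Together with \eqref{eq:meangap}, this is the lower bound in \eqref{eq:main}.
Theorem \ref{thm1} follows. \qed

\section{Proofs of the technical results stated in Section \ref{sec:mom}}
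\label{sec:tech}

\subsection{Comparison with a Dirichlet form}

The form $\mc E$ contains no spatial gradient. We recover one from the
commutators of the flips with the Hamiltonian flow. Commutators of this kind
were used in \cite{FFL} to classify stationary states.

Let $f_x=Ae_x$. Then $\la f_x,z\ra=(\Phi q)_x$ and $\la f_x,f_y\ra=\Phi_{xy}$. On
the space of positions,
\begin{equation}\label{eq:frame}
 \kappa^{-1}I\le\sum_xf_xf_x^T\le\kappa I .
\end{equation}
Put $A_x=f_xe_x^T-e_xf_x^T$, and let $\mb A_x$ be the sum of its actions on the
$\ell$ factors. Then $R_xAR_x=A-2A_x$.

For $\mb x=(x_1,\dots,x_k)\in\Lambda^k$, let
$e_{\mb x}=e_{x_1}^{\otimes2}\otimes\dots\otimes e_{x_k}^{\otimes2}$. Let
$c(\mb x)=\E\prod_i\xi_{x_i}^2\in[1,15]$, where the $\xi_x$ are independent
standard normal variables. To a symmetric tensor $m$ we associate the symmetric
function
\[
 \psi_m(\mb x)=\la m,e_{\mb x}\ra/c(\mb x).
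\]
These weights are those of the duality functions in \cite{GKR}. Let
$\mc D_k(\psi)$ be the sum of the forms $\mc D$ acting in each of the $k$
variables, summed over the other variables. Finally let
$\mc Q(m)=\mc E(m)+\mc E(Lm)$.

\begin{lemma}\label{lem:coer}
For every symmetric tensor $m$ of order $\ell$,
\begin{gather}
 \|Lm\|^2+\sum_x\|\mb A_xm\|^2+\mc D_k(\psi_m)\lesssim\mc Q(m),\label{eq:c1}\\
 \|m\|^2\lesssim\|\psi_m\|_2^2+\mc Q(m).\label{eq:c2}
\end{gather}
\end{lemma}

\begin{proof}
Since $K$ is bounded, $\|Km\|^2+\mc E(Km)\lesssim\mc E(m)$. Hence
$\mc E(\mb Am)\lesssim\mc Q(m)$. We have the identities
\[
 2\mb A_x=(I-\mb R_x)\mb A+\mb R_x\mb A(I-\mb R_x),\qquad
 2\mb A=(I-\mb R)\mb A+\mb R\mb A(I-\mb R).
\]
The operator $\mb A$ is bounded. So \eqref{eq:diss} gives the bound on the first
two terms of \eqref{eq:c1}.

Let $\mb w\in\Lambda^{k-1}$, and suppose that $x$ occurs $a$ times in $\mb w$. We
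have $A_xe_x=f_x$, $A_xf_y=-\Phi_{xy}e_x$, and $A_xe_y=0$ for $y\ne x$. Up to
permutations of the factors, this gives
\[
 \mb A_x(e_x\otimes f_y\otimes e_{\mb w})
 =(2a+1)f_x\otimes f_y\otimes e_{\mb w}-\Phi_{xy}\,e_{(x,\mb w)} .
\]
Since $c(x,\mb w)=(2a+1)c(\mb w)$ and $\mb A_x$ is antisymmetric,
\begin{equation}\label{eq:key}
 \Phi_{xy}\,\psi_m(x,\mb w)-\frac{\la m,f_x\otimes f_y\otimes e_{\mb w}\ra}{c(\mb w)}
 =\frac{\la\mb A_xm,e_x\otimes f_y\otimes e_{\mb w}\ra}{c(x,\mb w)} .
\end{equation}
By \eqref{eq:frame}, the sum over $x,y,\mb w$ of the squares of the right hand
side is at most $\kappa\sum_x\|\mb A_xm\|^2$. The second term on the left is
symmetric in $x$ and $y$. Subtracting the identity with $x$ and $y$ exchanged,
and using $|\Phi_{xy}|\ge\kappa^{-1}$ on edges, we obtain
\[
 \sum_{x\sim y}\sum_{\mb w}\big(\psi_m(x,\mb w)-\psi_m(y,\mb w)\big)^2
 \lesssim\mc Q(m).
\]
Also
$\tg\sum_{x\in\mc B}\sum_{\mb w}\psi_m(x,\mb w)^2\le\la m,\boldsymbol\Gamma m\ra$.
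This completes the proof of \eqref{eq:c1}.

For \eqref{eq:c2}, write $m=\sum_{i=0}^\ell m^{(i)}$, where $m^{(i)}$ has exactly
$i$ factors in the space of positions. Set $m^{(-1)}=0$. Let $\alpha_x$ be the
sum of the actions of $f_xe_x^T$ on the $\ell$ factors, so that
$\mb A_x=\alpha_x-\alpha_x^T$. Then
\begin{equation}\label{eq:ladder}
 (\mb A_xm)^{(i)}=\alpha_xm^{(i-1)}-\alpha_x^Tm^{(i+1)} .
\end{equation}
Since $\sum_x\Pi_x\le I$ and $|f_x|^2\le\kappa$, we have
$\sum_x\|\alpha_xv\|^2\le\ell^2\kappa\|v\|^2$ for every tensor $v$. If $v$ is
symmetric, then
\[
 \|\alpha_x^Tv\|^2=\ell\,\|v(f_x,\cdot)\|^2+\ell(\ell-1)\|v(f_x,e_x,\cdot)\|^2,
\]
where the brackets denote contractions. By \eqref{eq:frame}, it follows that
$\sum_x\|\alpha_x^Tm^{(i+1)}\|^2\ge\kappa^{-1}\|m^{(i+1)}\|^2$ for $i\ge0$. Thus
\eqref{eq:ladder} gives $\|m^{(i+1)}\|^2\lesssim\|m^{(i-1)}\|^2+\mc Q(m)$. By
induction, $\|m\|^2\lesssim\|m^{(0)}\|^2+\mc Q(m)$.

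Consider the coefficients $\la m,e_{x_1}\otimes\dots\otimes e_{x_\ell}\ra$ of
$m^{(0)}$. Those in which some site occurs an odd number of times contribute at
most $\sum_x\|(I-\mb R_x)m\|^2\lesssim\mc E(m)$ to $\|m^{(0)}\|^2$. The others
contribute at most $C\|\psi_m\|_2^2$.
\end{proof}

We now remove the term $\mc E(Lm)$ by averaging in time, as is done for kinetic
equations in \cite{AAMN}.

\begin{lemma}\label{lem:avg}
Let $m_r=S_rm$, let $t\ge0$, and put $\Delta_t=\|m_t\|^2-\|m_{t+3}\|^2$. There is
an average $\bar m$ of $m_r$ over a time interval such that
\[
 \mc D_k(\psi_{\bar m})\lesssim\Delta_t,\qquad
 \|m_{t+3}\|^2\lesssim\|\psi_{\bar m}\|_2^2+\Delta_t .
\]
\end{lemma}

\begin{proof}
We have $\Delta_t=2\int_t^{t+3}\mc E(m_r)\dd r$. Choose $s\in[t,t+1]$ and
$s'\in[t+2,t+3]$ with $\mc E(m_s)\le\Delta_t$ and $\mc E(m_{s'})\le\Delta_t$. Let
$\bar m$ be the average over $[s,s']$. Since $L\bar m=(m_{s'}-m_s)/(s'-s)$, we
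have $\mc Q(\bar m)\lesssim\Delta_t$.

For $r\in[s,s']$, apply the bound on the first term of \eqref{eq:c1} to
$\int_s^rm_{r'}\dd r'$. This gives
$\|m_r-m_s\|^2\lesssim\Delta_t+\mc E(m_r)$. Averaging over $r$, we get
$\|\bar m-m_s\|^2\lesssim\Delta_t$. Since $\|m_{t+3}\|\le\|m_s\|$, the result
follows from Lemma \ref{lem:coer} applied to $\bar m$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gap}}

Take $k=1$. Since $\mu\|\psi\|_2^2\le\mc D(\psi)$, Lemma \ref{lem:avg} gives
$\|m_{t+3}\|^2\lesssim\mu^{-1}\Delta_t$. Therefore $\lambda\gtrsim\mu$.

Let $0<\beta<\min\{\lambda,\gamma/2\}$, and let $\mathfrak g$ be the supremum of
$e^{\beta t}\|S_tm\|$ over $t\ge0$ and $\|m\|=1$. It is attained. Suppose that it
is attained at some $t>0$. The time derivative vanishes there, so
$\mc E(m_t)=\beta\|m_t\|^2$. Since $K\ge\gamma(I-\mb R)$ and
$S_t^T\mb R=\mb RS_t$,
\[
 \tfrac12\mathfrak g^2e^{-2\beta t}=\tfrac12\|m_t\|^2\le\la m_t,\mb Rm_t\ra
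 =\la m,\mb RS_{2t}m\ra\le\mathfrak g\,e^{-2\beta t}.
\]
Hence $\mathfrak g\le2$ in all cases. We conclude that
\begin{equation}\label{eq:pre}
 \|S_tm\|\le2e^{-\min\{\lambda,\gamma/2\}t}\|m\| .
\end{equation}

Choose $\varphi$ with $\|\varphi\|_2=1$ and $\mc D(\varphi)=\mu$. Define $G$ by
\[
 \la z,Gz\ra=\sum_x\varphi(x)\big(p_x^2+q_x(\Phi q)_x\big).
\]
Then $\|G\|\ge1$, and $G$ commutes with every $R_x$. So
$\mc E(G)=2\tg\sum_{x\in\mc B}\varphi(x)^2\lesssim\mu$. Furthermore
\[
 \la z,(\mb AG)z\ra=-\sum_{x,y}\Phi_{xy}\big(\varphi(x)-\varphi(y)\big)q_xp_y .
\]
Thus $\mb AG$ is odd under $\mb R$, and $\|\mb AG\|^2\lesssim\mu$. By
\eqref{eq:diss},
\[
 \Big|\frac{\mathrm d}{\mathrm dt}\la G,S_tG\ra\Big|
 \le|\la\mb AG,S_tG\ra|+|\la G,KS_tG\ra|\lesssim\sqrt{\mu\,\mc E(S_tG)} .
\]
Integrating, we get $\la G,S_tG\ra\ge\|G\|^2-C\sqrt{\mu t}\,\|G\|$. This is at
least $\|G\|^2/2$ for $t=c/\mu$. Comparison with \eqref{eq:pre} yields
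$\min\{\lambda,\gamma/2\}\lesssim\mu$. By \eqref{eq:musmall} the minimum equals
$\lambda$ when $N$ is large, and the proposition follows. \qed

\subsection{Proof of Proposition \ref{prop:deloc}}

We use Nash's argument \cite{Nash}. Take $k=3$ and $m=z^{\otimes6}$ with
$|z|=1$, and put $a(t)=\|m_t\|^2$. Since $U_t$ is a contraction, the function
$\psi=\psi_{\bar m}$ of Lemma \ref{lem:avg} is non-negative and
$\|\psi\|_1\le1$. Apply the inequality $1\le\theta r+e^{-\theta r}$, valid for
$r,\theta\ge0$, to the operator associated with $\mc D_3$. This gives
\[
 \|\psi\|_2^2\le\theta\,\mc D_3(\psi)+h(\theta)^3\|\psi\|_1^2 .
\]
By Lemma \ref{lem:avg} and Assumption \ref{ass2}, for $1\le\theta\le1/\mu$,
\[
 a(t+3)\le C_1\theta\big(a(t)-a(t+3)\big)+b(\theta),\qquad
 b(\theta)=C_1N^{-3}(\mu\theta)^{-3\kappa}.
\]
Equivalently,
\[
 a(t+3)-b(\theta)\le\frac{C_1\theta}{1+C_1\theta}\big(a(t)-b(\theta)\big).
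\]
By \eqref{eq:musmall} we may take $C_1$ so large that $b(1)\ge1=a(0)$. Suppose
that $a(t)\le2b(\theta/2)=2^{3\kappa+1}b(\theta)$. Then $a\le2b(\theta)$ after a
further time $C\theta$. We apply this with $\theta=2,4,8,\dots$, as long as
$\theta\le1/\mu$. The total time used is at most $C/\mu$, and so
$a(t)\lesssim N^{-3}$ for $t\ge C/\mu$.

For such $t$ and for unit vectors $v,z$, time reversal gives
\[
 \E\la v,U_{2t}z\ra^6=\la S_t^Tv^{\otimes6},S_tz^{\otimes6}\ra\lesssim N^{-3}.
\]
Since $\lambda\asymp\mu$, we can take for $t_0$ a large multiple of $1/\lambda$.
\qed

\section{The homogeneous crystal}\label{sec:hom}

We prove Theorem \ref{thm2}. Here $N=n^d$ and $\lambda\asymp n^{-2}$. Let $\Xi$
be the eigenvector from \eqref{eq:trace}, and denote by $[\,\cdot\,]$ the
expectation under $\Gauss(0,\Xi)$. Let $\mc L_0$ be the generator of
\eqref{eq:sde} with all $T_x=0$. For every quadratic form $F$ we have
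$[\mc L_0F]=-\lambda[F]$.

\subsection{Local equilibrium of the slowest mode}

Put $\psi(x)=[p_x^2]\ge0$, so that $\|\psi\|_2\le1$. Since
$\mc Q(\Xi)=\lambda+\lambda^3$, Lemma \ref{lem:coer} gives
$\mc D(\psi)\lesssim n^{-2}$. By \eqref{eq:key} with $k=1$, the matrices with
entries $[(\Phi q)_x(\Phi q)_y]$ and $\psi(x)\Phi_{xy}$ are at Hilbert--Schmidt
distance $O(1/n)$. Multiplying by $\Phi^{-1}$ on both sides, we obtain
\begin{equation}\label{eq:leq}
 [q_xq_y]=(\Phi^{-1})_{xy}\,\psi(y)+\mathfrak r_{xy},\qquad
 \sum_{x,y}\mathfrak r_{xy}^2\lesssim n^{-2}.
\end{equation}
In particular $\tr\Xi=2\sum_x\psi(x)+O(\sqrt N/n)$. By \eqref{eq:trace},
$\sum_x\psi(x)\gtrsim\sqrt N$.

Let $\mb q_i$ and $\mb p_i$ be the restrictions of $q$ and $p$ to the layer
$\{x_1=i\}$, and let $\psi_i$ be the sum of $\psi$ over this layer. Define
\begin{gather*}
 \mathfrak e_i=\tfrac12\sum_{x_1=i}\big(p_x^2+q_x(\Phi q)_x\big),\qquad
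 \mathfrak j_i=\tfrac12(\mb q_i\cdot\mb p_{i+1}-\mb p_i\cdot\mb q_{i+1}),\\
 \mathfrak w_i=\tfrac12(\mb q_i\cdot\mb q_i-\mb q_{i-1}\cdot\mb q_{i+1}).
\end{gather*}
Let $\mathsf G$ be the Green function of $\omega_0^2-\Delta$ on $\mathbb Z^d$.
The random walk expansion shows that
$(\Phi^{-1})_{xy}-\mathsf G(x-y)=O(e^{-c\operatorname{dist}(x,\Lambda^c)})$. In
Fourier variables, $\mathsf G(0)-\mathsf G(2,0,\dots,0)=4\gamma D$. Therefore
\eqref{eq:leq}, the bounds on $\psi$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:layers}
 \sum_{i=1}^n\big|[\mathfrak e_i]-\psi_i\big|\lesssim\frac{\sqrt N}{n},\qquad
 \sum_{i=2}^{n-1}\big|[\mathfrak w_i]-2\gamma D\psi_i\big|\lesssim\sqrt{\frac Nn}.
\end{equation}
The $\ell^2$ norm of $\psi$ on the first three and the last three layers is at
most $C\mc D(\psi)^{1/2}$. So \eqref{eq:leq} also gives
\begin{equation}\label{eq:bdry}
 |[\mathfrak w_2]|+|[\mathfrak w_{n-1}]|\lesssim n^{-3/2}\sqrt N .
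\end{equation}
Finally, $\sum_i|[\mathfrak j_i]|\lesssim\sqrt N$, because $\|\Xi\|=1$.

\subsection{End of the proof of Theorem \ref{thm2}}

A direct computation gives
\begin{align*}
 \mc L_0\mathfrak e_i&=\mathfrak j_{i-1}-\mathfrak j_i&&(2\le i\le n-1),\\
 \mc L_0\mathfrak j_i&=-2\gamma\,\mathfrak j_i+\mathfrak w_i-\mathfrak w_{i+1}
 &&(2\le i\le n-2).
\end{align*}
Hence, for $3\le i\le n-2$,
\[
 -\lambda\Big[\mathfrak e_i+\frac{\mathfrak j_{i-1}-\mathfrak j_i}{2\gamma}\Big]
 =\frac1{2\gamma}\big[\mathfrak w_{i-1}-2\mathfrak w_i+\mathfrak w_{i+1}\big].
\]
Multiply by $\phi_i=\sin\big(\pi(i-2)/(n-3)\big)$, which vanishes at $i=2$ and at
$i=n-1$, and sum by parts. The second difference of $\phi$ is $-\varsigma\phi$,
where $\varsigma=\pi^2n^{-2}(1+O(1/n))$. The boundary terms are
$\phi_3[\mathfrak w_2]$ and $\phi_{n-2}[\mathfrak w_{n-1}]$, with $\phi_3$ and
$\phi_{n-2}$ of order $1/n$. With $\mc Z=\sum_{i=3}^{n-2}\phi_i\psi_i$, the
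estimates \eqref{eq:layers} and \eqref{eq:bdry} yield
\[
 \lambda\mc Z=\varsigma D\mc Z+O\big(n^{-5/2}\sqrt N\big).
\]
It remains to bound $\mc Z$ from below. Since $\|\psi\|_2\le1$, the layers within
distance $\delta n$ of $\mc B$ contribute at most $C\sqrt{\delta N}$ to
$\sum_x\psi(x)$. For a small constant $\delta$, the remaining layers thus
contribute at least $c\sqrt N$, and on them $\phi_i\gtrsim\delta$. So
$\mc Z\gtrsim\sqrt N$, and $\lambda=\pi^2Dn^{-2}+O(n^{-5/2})$. The formula for
the mixing time now follows from Theorem \ref{thm1}. \qed

\end{document}
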